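\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The critical zoom factor on a flag variety]{The critical zoom factor at an arbitrary point of a flag variety}
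\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the rational points of a flag variety over $\Q$ to equidistribute, after rescaling, near an arbitrary real point. This removes the genericity and rank assumptions from a theorem of Huang and de Saxcé. In rank one we find the critical zoom factor of every real point, and its minimum. For the Grassmannian $\Gr_{l,d}$ with $2\le l\le d-2$, the minimum is $1/\max(l,d-l)$, whereas $1/\min(l,d-l)$ had been conjectured. In higher rank we obtain the optimal range at generic points when all heights are controlled, and we show that for the anticanonical height equidistribution fails at almost every point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Rational points on flag varieties}

Let $X=G/P$ be the quotient of a connected semisimple $\Q$-group by a proper parabolic $\Q$-subgroup. Its \emph{rank} is $r=\mathrm{rk}\,\mathrm{Pic}(X)$, so that $r=1$ when $P$ is maximal. Rational points of bounded height on $X$ were counted by Franke, Manin and Tschinkel \cite{FMT} using Eisenstein series, and by Mohammadi and Salehi Golsefidy \cite{MSG} using homogeneous dynamics. These points equidistribute in $X(\R)$. We ask down to which scale they remain equidistributed around a given point $x\in X(\R)$.

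\subsection*{Zooming measures and earlier work}

We use the setting of Huang and de Saxcé \cite{HS}. Write $x=k_xP$ with $k_x$ in a maximal compact subgroup $K$ of $G(\R)$. Let $\fu^-\simeq T_xX$ be the Lie algebra of the unipotent radical opposite to that of $P$, and let $p_x$ be the inverse of the chart $Z\mapsto k_xe^ZP$. The natural grading of $\fu^-$ defines dilations $a_\sigma$, acting by $e^{j\sigma}$ in degree $j$. They are the homotheties of ratio $e^\sigma$ if $\fu^-$ is abelian.

\begin{definition}[Zooming measures]
Given a height $\mathrm H$ and a zoom factor $\tau>0$, put
\[
\mu_{x,\tau,t}=\sum_{\mathrm H(v)\le e^t}\delta_{a_{\tau t}\cdot p_x(v)},
\]
where $v$ runs over the rational points of the chart. These measures \emph{equidistribute} if there are numbers $N(t)>0$ such that $\mu_{x,\tau,t}(f)/N(t)\to\int f$ for all $f\in C_c(\fu^-)$, as $t\to+\infty$.
\end{definition}

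Let $\beta_X$ be the almost sure Diophantine exponent of $X$ \cite{dS}. The main theorem of \cite{HS} (Theorems~1.1 and~3.4 there) states that in rank one there are $c_X,d_X>0$ such that
\begin{equation}\label{eq:main}
\mu_{x,\tau,t}(f)=\Big(c_X\int f+o(1)\Big)\,e^{td_X(\beta_X-\tau)}
\end{equation}
for $0<\tau<\beta_X$, provided $x$ is generic. The property used is that a diagonal orbit attached to $x$ has \emph{zero rate of escape}; see \S\ref{ss:flow}. It holds for almost every point, and for algebraic points in general position with respect to all rational parabolic subgroups \cite[Proposition~3.1]{HS}.

Also in rank one, Pfitscher \cite{Pf} proved effective equidistribution, and counting theorems for approximations to almost every point appear in \cite{Pf,PY}. The largest range of $\tau$ valid at \emph{all} points is known for projective spaces and quadrics; see \cite{HSS} and \cite[\S4]{HS}. In higher rank, \cite[Theorem~3.5]{HS} treats generic points for small $\tau$.

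\subsection*{Main results}

Our general result, Theorem~\ref{th:zoomcrit}, is a necessary and sufficient condition for local equidistribution. It applies to every flag variety and to arbitrary sequences of centers, scales and multiheights. We state its consequences here.

In rank one, each Schubert variety $X_w$ gives an explicit linear form $\ell_w$ on the Weyl chamber, defined in \eqref{eq:ell}. Let $\Sigma(x)$ be the set of pairs $(w,s)$ such that, along some sequence of times $\sigma$, the orbit of $x$ escapes with average velocity $s$ while the rational Schubert variety of type $w$ given by reduction theory passes within $O(e^{-\sigma})$ of $x$. The precise definition is in \S\ref{ss:crit}. Set
\begin{equation}\label{eq:tau}
\frac1{\tau(x)}=\frac1{\beta_X}+\sup_{(w,s)\in\Sigma(x)}\ell_w(s).
\end{equation}

\begin{theorem}[Local distribution at every point]\label{th:main}
Let $X$ be a flag variety of rank one and let $x\in X(\R)$ be arbitrary.
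\begin{enumerate}
\item If $0<\tau<\tau(x)$, then \eqref{eq:main} holds for all $f\in C_c(\fu^-)$. If $\tau>\tau(x)$, the zooming measures do not equidistribute.
\item One has $\tau(x)\le\beta_X$, with equality if and only if $x$ has zero rate of escape.
\item The function $\tau(\cdot)$ attains its minimum $\tau_X>0$ at every rational point, and $\tau_X$ is given by the root system formula \eqref{eq:tauX}. For $\tau<\tau_X$, the estimate \eqref{eq:main} is uniform in $x$.
\item On real algebraic points, $\tau(\cdot)$ is given by the finite formula \eqref{eq:alg}. It takes finitely many values there, all rational.
\end{enumerate}
\end{theorem}

In higher rank one may follow Peyre \cite{Pe} and prescribe the multiheight $\bh(v)$. It lies in a space $\fa_\theta\simeq\mathrm{Pic}(X)^\vee_\R$, which contains the dual effective cone $C^\vee_{\rm eff}$ and the generator $Y$ of the dilations. This space carries the measure $d\nu=e^{\la\varrho_X,y\ra}dy$, where $\varrho_X$ is the anticanonical class. The next theorem answers the question on the optimal range raised in \cite[\S4]{HS}.

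\begin{theorem}[Optimal range in any rank]\label{th:multi}
Let $X$ be any flag variety. Let $u\in\fa_\theta$, let $\cD_0\subset\fa_\theta$ be a compact domain with smooth boundary, and put $\cD_t=tu+\cD_0$. Define $\mu_{x,\tau,t}$ by the condition $\bh(v)\in\cD_t$ instead of $\mathrm H(v)\le e^t$. If $u-\tau Y$ is interior to $C^\vee_{\rm eff}$ and $x$ has zero rate of escape, then
\[
\mu_{x,\tau,t}(f)=\Big(\kappa_X\int f+o(1)\Big)\,e^{-\tau t\la\varrho_X,Y\ra}\,\nu(\cD_t),
\]
with a constant $\kappa_X>0$. If $u-\tau Y$ is not interior to $C^\vee_{\rm eff}$, there is no point $x$ at which these measures equidistribute.
\end{theorem}

The same section of \cite{HS} asks for an extension of the main theorem to the anticanonical height in higher rank. The almost everywhere statement does not extend, unless a set of times is discarded.

\begin{theorem}[Anticanonical height]\label{th:anti}
Assume $r\ge2$. Let $\mathrm H=e^{\la\varrho_X,\bh\ra}$ and $\beta_X=1/\la\varrho_X,Y\ra$. There is $c_X>0$ such that for almost every $x\in X(\R)$ and all $\tau\in(0,\beta_X)$ the following holds, with $T=e^{t(1-\tau/\beta_X)}$.
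\begin{enumerate}
\item As $t\to+\infty$ in a set of density one, $\mu_{x,\tau,t}(f)=(c_X\int f+o(1))\,T(\log T)^{r-1}$ for all $f\in C_c(\fu^-)$.
\item The measures $\mu_{x,\tau,t}$ do not equidistribute.
\end{enumerate}
\end{theorem}

\subsection*{Examples}

\subsubsection*{Grassmannians}
For a subspace $x\subset\R^d$, let $\omega(x)\in(0,+\infty]$ be the supremum of the numbers $\omega$ such that $\mathrm{dist}(\mathbf p,x)\le\|\mathbf p\|^{-\omega}$ for infinitely many $\mathbf p\in\Z^d$.

\begin{theorem}\label{th:grass}
Endow $X=\Gr_{l,d}$ with the Plücker height. If $2\le l\le d-2$, then for every $x\in X(\R)$,
\[
\tau(x)=\min\Big(\frac{1+1/\omega(x)}{d-l},\ \frac{1+1/\omega(x^\perp)}{l}\Big),
\qquad\text{so that}\qquad
\tau_X=\frac1{\max(l,d-l)}.
\]
If $l=1$, then $\tau(x)=1+1/\omega(x^\perp)$.
\end{theorem}

It is conjectured in \cite[\S4]{HS} that $\tau_X$ is the essential Diophantine exponent of a rational point, which gives $1/\min(l,d-l)$ here. This is false whenever $2\le l\le d-2$ and $d\ne2l$. The obstruction is easy to see in $\Gr_{2,5}$. A ball of radius $\epsilon$ should contain about $H^5\epsilon^6$ points of height at most $H$. If its center is a rational plane, the planes through a fixed rational line of the center form a $\mathbb P^3$, which contributes about $H^4\epsilon^3$ points. These dominate when $H^{-1}<\epsilon<H^{-1/3}$. Such local accumulation was observed on toric surfaces by Pagelot and Huang; see \cite{H}.

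\subsubsection*{Projective spaces}
On $\mathbb P^n$ we recover $\tau_X=1$ and the generic value $1+1/n$. At a point of $\mathbb P^1$ with irrationality exponent $\mu$, the critical zoom factor is $\mu/(\mu-1)$.

\bigskip
As in \cite{HS}, a diagonal flow turns the problem into a count in a moving lattice. We have to allow this lattice to be arbitrarily far in the cusp. Reduction theory attaches to it a rational Bruhat decomposition, and we count cell by cell, as one does for the constant term of an Eisenstein series. On the open cell, averaging over a unipotent group gives an exact scaling identity, which brings the lattice back to a compact set. On the other cells, the Gindikin--Karpelevich factorization (see \cite{La}) gives matching upper and lower bounds.

For Grassmannians, Thunder \cite{Th} counted the points of the open cell uniformly in the lattice, and Kim \cite{Ki1} gave an error term for the count of all points. Theorem~\ref{th:anti}(2) should be compared with Kim's result \cite{Ki2} that the number of flags of bounded anticanonical height in a random lattice has infinite mean when $r\ge2$.

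\section{Heights and counting in an arbitrary lattice}\label{sec:count}

We may assume that $G$ is simply connected and that $P$ contains no $\Q$-simple factor of $G$. We refer to \cite{BT} for the structure theory. Fix a minimal parabolic $\Q$-subgroup $P_0=M_0U_0\subset P$, where $M_0$ is the centralizer of a maximal split torus with real Lie algebra $\fa$. Let $\Pi$ be the set of simple roots, $\fa^+$ the closed positive chamber and $W$ the Weyl group. Write $w_\beta$ for the reflection in a root $\beta$, $w_0$ for the longest element, and $s^*=-w_0s$ for $s\in\fa$. We give $\fa$ a $W$-invariant scalar product. The open ball of radius $R$ about $0$, in $\fa$ or in a subspace, is $B_R$.

For $I\subset\Pi$, let $P_I$ be the standard parabolic subgroup whose Levi factor has simple roots $I$, and let $\fa_I=\bigcap_{\alpha\in I}\ker\alpha$. Write $P=P_\theta$, and let $\pi\colon\fa\to\fa_\theta$ be the orthogonal projection. Let $U$ be the unipotent radical of $P$ and $U^-$ its opposite. Sums of roots are taken with multiplicities: $2\rho$ is the sum of the roots of $U_0$, and $\varrho_X$ is the sum of those of $U$. For an indivisible root $\beta$, put
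\[
m_\beta=\dim\mathfrak g_\beta+2\dim\mathfrak g_{2\beta},\qquad q_\beta=m_\beta+\la\rho,\beta^\vee\ra .
\]
The function $\beta\mapsto m_\beta$ is $W$-invariant, and $\la\rho,\alpha^\vee\ra=m_\alpha$ for $\alpha\in\Pi$. Convergence of measures is tested on compactly supported continuous functions, and $\N=\{0,1,\dots\}$.

\subsection{Representations, heights and Bruhat cells}

For each $\alpha\in\Pi$, fix an irreducible $\Q$-representation $V_\alpha$ with a rational vector $e_\alpha$ whose line has stabilizer $P_{\Pi\setminus\{\alpha\}}$ \cite[\S12]{BT}. The weight $\varpi_\alpha$ of $e_\alpha$ is a positive multiple of a fundamental weight. Fix a lattice $\Lambda_\alpha\subset V_\alpha(\Q)$, a $K$-invariant Euclidean norm on $V_\alpha(\R)$, and an arithmetic group $\Gamma$ preserving all the $\Lambda_\alpha$. Put
\[
\lfloor y\rfloor=\min_{\alpha\notin\theta}\la\varpi_\alpha,y\ra\quad(y\in\fa),
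\qquad C^\vee_{\rm eff}=\{y\in\fa_\theta:\lfloor y\rfloor\ge0\}.
\]

Let $\tilde X=X(\R)\times\fa_\theta$. We view $(gP,h)\in\tilde X$ as the family of vectors $\pm\mathbf v_\alpha\in\R ge_\alpha$, $\alpha\notin\theta$, with $\log\|\mathbf v_\alpha\|=\la\varpi_\alpha,h\ra$. This defines a transitive action of $G(\R)$ on $\tilde X$ that commutes with translations in $h$. Bounded elements change $h$ by a bounded amount. The stabilizer of $(P,0)$ is denoted by $L$. The invariant measure is $\mathrm m=\mu_X\otimes\nu$, where $\mu_X$ is the $K$-invariant probability measure on $X(\R)$.

For $v\in X(\Q)$, taking each $\mathbf v_\alpha$ primitive in $\Lambda_\alpha$ gives a point $\tilde v=(v,\bh(v))$. This defines the multiheight. The set $\cX=\{\tilde v:v\in X(\Q)\}$ is a finite union of $\Gamma$-orbits \cite[Proposition~15.6]{Bo}. We write $\Theta_g$ for the counting measure of $g\cX$. For a measure $\Theta$ on $\tilde X$ and $y\in\fa_\theta$, define
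\[
\Theta[y](F)=e^{-\la\varrho_X,y\ra}\int F(v,h-y)\,d\Theta(v,h).
\]

For $w\in W$, choose a rational representative $\dot w$. Let $\Phi_w$ be the set of indivisible roots $\beta>0$ with $w\beta<0$, and let $U_w=U_0\cap\dot wU_0^-\dot w^{-1}$. The roots of $U_w$ add up to $\rho-w\rho$. Let $W^\theta$ be the set of $w$ for which $\Phi_w$ consists of roots of $U$. For $w\in W^\theta$, the map $u\mapsto u\dot wP$ is an isomorphism of $U_w$ onto a $P_0$-orbit $X_w^\circ$, with Zariski closure $X_w$, and
\[
X(\Q)=\bigsqcup_{w\in W^\theta}X^\circ_w(\Q).
\]
The longest element $w_X$ of $W^\theta$ gives the open cell $X^\circ$. For $w\in W^\theta$, set
\begin{equation}\label{eq:normal}
\varsigma_w=\rho-w\rho+w\varrho_X=\sum_{\beta\text{ root of }U,\ w\beta>0}w\beta .
\end{equation}
This form is non-negative on $\fa^+$ and vanishes for $w=w_X$. Since $w_X^{-1}w_0$ belongs to the Weyl group of $\theta$,
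\begin{equation}\label{eq:wX}
\pi w_X^{-1}s=-\pi s^*,\qquad \la\rho-w_X\rho,s\ra=\la\varrho_X,s^*\ra .
\end{equation}

By reduction theory \cite[\S15]{Bo}, every $g\in G(\R)$ can be written as
\begin{equation}\label{eq:siegel}
g=b\,e^{-s}c\,\gamma,\qquad s\in\fa^+,\ \gamma\in\Gamma,
\end{equation}
with $b$ in a fixed compact set and $c$ in a fixed finite subset of $G(\Q)$. We shall see that the number of points of $e^{-s}c\cX$ in $X^\circ_w\times\cD$ is comparable to
\[
S_w(s,\cD)=e^{\la\rho-w\rho,s\ra}\sum_n e^{\sum_\beta q_\beta n_\beta},
\]
where the sum is over all $n\in\N^{\Phi_w}$ such that $\pi\big(\sum_\beta n_\beta\beta^\vee-w^{-1}s\big)\in\cD$. The aim of this section is the following theorem.

\begin{theorem}[Criterion for equidistribution]\label{th:crit}
Let $g_i=b_ie^{-s_i}c\gamma_i$ be as in \eqref{eq:siegel}, with $c$ fixed and $b_i\to b$. Let $y_i\in\fa_\theta$, and let $\mathcal U$ be a non-empty Zariski open subset of $X_\R$. The following are equivalent.
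\begin{enumerate}
\item[(a)] $\Theta_{g_i}[y_i]\to\kappa_X\mathrm m$ on $\mathcal U(\R)\times\fa_\theta$.
\item[(b)] Some positive multiples of $\Theta_{g_i}[y_i]$ converge to $\mathrm m$ on $\mathcal U(\R)\times\fa_\theta$.
\item[(c)] One has $\lfloor y_i-s_i^*\rfloor\to+\infty$. Moreover, for every $w\in W^\theta\setminus\{w_X\}$ such that $bX_w$ meets $\mathcal U$, and every $R>0$,
\[
S_w(s_i,y_i+B_R)=o\big(e^{\la\varrho_X,y_i\ra}\big).
\]
\end{enumerate}
\end{theorem}

\subsection{Counting in a fixed lattice}

The dynamical input is a theorem of Mohammadi and Salehi Golsefidy \cite[Theorem~1]{MSG}, in the form of \cite[Theorem~2.3]{HS}; see also \cite{Shi}. It says that for an arithmetic subgroup $\Gamma'$, the translates by $e^y$ of the invariant probability measure on $L\Gamma'/\Gamma'$ converge to the Haar probability measure of $G(\R)/\Gamma'$ when $y\in\fa_\theta$ and $\lfloor y\rfloor\to+\infty$. The next statement is essentially \cite[Theorem~2.1]{HS}. We recall the unfolding argument, because we need it for all $y$ and not only along rays.

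\begin{proposition}\label{pr:fixed}
There is $\kappa_X>0$ with the following property. For $F\in C_c(\tilde X)$, the function $y\mapsto\Theta_g[y](F)$ is bounded, vanishes when $\lfloor y\rfloor$ is sufficiently negative, and tends to $\kappa_X\mathrm m(F)$ as $\lfloor y\rfloor\to+\infty$. All this is uniform for $g$ in a compact set.
\end{proposition}

\begin{proof}
The vanishing holds because the $\Lambda_\alpha$ are discrete. Since $\Theta_g=g_*\Theta_1$ and $\mathrm m$ is invariant, we may take $g=1$. For $\psi\in C_c(G(\R))$, put $F_\psi=\int\psi(g)F(g\,\cdot)\,dg$ and $\bar\psi(g\Gamma)=\sum_\gamma\psi(g\gamma)$. By unfolding, the contribution to $\Theta_1[y](F_\psi)$ of an orbit $\Gamma c\cdot(P,h_0)$, $c\in G(\Q)$, is a positive constant times
\[
\int_K\int_{\fa_\theta}F(kP,h)\int_{L/(L\cap c^{-1}\Gamma c)}\bar\psi\big(ke^{y+h-h_0}lc^{-1}\Gamma\big)\,dl\,d\nu(h)\,dk .
\]
The inner integral is bounded, and it tends to $\int\psi$ as $\lfloor y\rfloor\to+\infty$. This proves the claims for the functions $F_\psi$. Every $F$ is dominated by such a function, and is a uniform limit of such functions with supports in a fixed compact set. The general case follows.
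\end{proof}

Summing over unit cubes in $\fa_\theta$, we obtain for fixed $g$ and all $T>0$
\begin{equation}\label{eq:manin}
\#\{(v,h)\in g\cX:\la\varrho_X,h\ra\le\log T\}\ll T\log^{r-1}(2+T).
\end{equation}
For large $T$ the reverse inequality also holds, even if $v$ is restricted to a given non-empty open subset of $X(\R)$.

\subsection{The open cell}

For the rest of this section we fix $c\in G(\Q)$. Give $V_\alpha(\Q_p)$ the norm attached to the lattice $c\Lambda_\alpha$, and define $\eta\colon G(\A)\to\fa$ by
\[
\la\varpi_\alpha,\eta(g)\ra=\sum_{p\le\infty}\log\|g_pe_\alpha\|_p\qquad(\alpha\in\Pi).
\]
Left multiplication by a compact set changes $\eta$ by a bounded amount. Placing $e^{-s}$ at the real place, we have
\begin{equation}\label{eq:adelic}
e^{-s}c\cX=\{(e^{-s}gP,\ \pi\eta(e^{-s}g)):g\in G(\Q)/P(\Q)\}.
\end{equation}
Let $\Theta^\circ_s$ be the counting measure of the part of this set lying over $X^\circ$. Since $e^{-s}$ preserves each cell, $\Theta_s^\circ=e^{-s}_*\Theta_0^\circ$.

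\begin{proposition}\label{pr:open}
If $s_i\in\fa^+$, $y_i\in\fa_\theta$ and $\lfloor y_i-s_i^*\rfloor\to+\infty$, then $\Theta^\circ_{s_i}[y_i]\to\kappa_X\mathrm m$.
\end{proposition}

\begin{proof}
It suffices to treat subsequences. So assume that, for some $I\subset\Pi$, the numbers $\la\alpha,s_i\ra$ are bounded for $\alpha\in I$ and tend to infinity for $\alpha\notin I$. A bounded change of $s_i$ affects neither the condition on $y_i-s_i^*$ nor the conclusion, as $\mathrm m$ is invariant. We may therefore assume $s_i\in\fa_I$.

Let $V$ be the unipotent radical of $P_I$. For $u\in V(\A)$ and $v=gP$ with $g\in G(\Q)$, put $u\star v=(u_\infty v,\pi\eta(ug))$. Consider the measure
\[
\bar\Theta=\int_{V(\A)/V(\Q)}\ \sum_{v\in X^\circ(\Q)}\delta_{u\star v}\ du ,
\]
where adelic quotients of unipotent groups have volume one. By strong approximation, $V(\A)/V(\Q)$ has a fundamental domain $\mathcal F\times K_V$ in which $\mathcal F\subset V(\R)$ is bounded and the compact open subgroup $K_V$ preserves all the finite norms. Hence
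\begin{equation}\label{eq:avg}
\bar\Theta=\frac1{\vol\mathcal F}\int_{\mathcal F}u_*\Theta_0^\circ\,du .
\end{equation}
The complement of $X^\circ$ is closed and of measure zero. Proposition~\ref{pr:fixed} thus gives $\bar\Theta[z]\to\kappa_X\mathrm m$ as $\lfloor z\rfloor\to+\infty$.

We claim that for $s\in\fa_I$,
\begin{equation}\label{eq:scaling}
(e^{-s}_*\bar\Theta)[y]=\bar\Theta[y-\pi s^*].
\end{equation}
Each $V(\Q)$-orbit in $X^\circ(\Q)$ contains a point $v_0=u_1\dot w_XP$, with $u_1\in U_0(\Q)$ in the Levi factor of $P_I$. In particular $u_1$ commutes with $e^s$. Let $V_0$ be the stabilizer of $v_0$ in $V$. Being unipotent, it fixes the vectors $u_1\dot w_Xe_\alpha$, $\alpha\notin\theta$. The contribution of the orbit to $\bar\Theta$ therefore unfolds to $\int_{V(\A)/V_0(\A)}\delta_{u\star v_0}\,du$.

By \eqref{eq:wX}, the point $e^{-s}(u\star v_0)$ is the translate of $(e^{-s}ue^s)\star v_0$ by $\pi s^*$. Conjugation by $e^{-s}$ normalizes $V_0$. It multiplies volumes in $V(\A)/V_0(\A)$ by $e^{-\la\rho-w_X\rho,s\ra}=e^{-\la\varrho_X,s^*\ra}$, because the roots of $U_{w_X}$ that are not roots of $V$ vanish on $s$. So $e^{-s}_*\bar\Theta$ is $e^{\la\varrho_X,s^*\ra}$ times the translate of $\bar\Theta$ by $\pi s^*$. This is \eqref{eq:scaling}.

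It follows that $(e^{-s_i}_*\bar\Theta)[y_i]\to\kappa_X\mathrm m$. By \eqref{eq:avg}, this measure is an average of translates of $\Theta^\circ_{s_i}[y_i]$ by elements of $e^{-s_i}\mathcal Fe^{s_i}$, and these sets shrink to the identity. Hence the measures $\Theta^\circ_{s_i}[y_i]$ are uniformly bounded on compact sets. By uniform continuity of test functions, they have the same limit.
\end{proof}

A Liouville inequality shows that the hypothesis is sharp.

\begin{lemma}\label{lm:hole}
Let $\alpha\notin\theta$ and $A\in\R$. There is a non-empty open set $O\subset X^\circ(\R)$ such that, for all $s\in\fa$, every point $(v,h)\in e^{-s}c\cX$ with $v\in O$ satisfies $\la\varpi_\alpha,h-s^*\ra>A$.
\end{lemma}

\begin{proof}
Let $\phi$ be the coordinate on $V_\alpha$ along the lowest weight vector $\dot w_0e_\alpha$. It is rational and $U_0$-invariant. It does not vanish on the lines over $X^\circ$, and $\phi(e_\alpha)=0$. A non-zero $\mathbf v\in c\Lambda_\alpha$ lying over $X^\circ$ therefore satisfies
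\[
|\phi(e^{-s}\mathbf v)|=e^{\la\varpi_\alpha,s^*\ra}|\phi(\mathbf v)|\gg e^{\la\varpi_\alpha,s^*\ra}.
\]
Take for $O$ the part of $X^\circ(\R)$ where $|\phi|<\epsilon\|\cdot\|$, with $\epsilon$ small. It is non-empty because $X^\circ(\R)$ is dense in $X(\R)$.
\end{proof}

\subsection{The other cells}

For two measures on $\fa$, write $\xi\approx\xi'$ if there is $R$ such that $\xi(E)\ll\xi'(E+B_R)$ and $\xi'(E)\ll\xi(E+B_R)$ for all Borel sets $E$. This relation is preserved by convolution and by linear maps. Cutting $E$ into unit cubes shows that it is also preserved under multiplication by the exponential of a linear form.

Let $\mathcal F$ be a bounded fundamental domain for $U_w(\A)/U_w(\Q)$. The lattice $\Delta_s=e^{-s}U_w(\Q)e^s$ has the fundamental domain $e^{-s}\mathcal Fe^s$, of volume $e^{-\la\rho-w\rho,s\ra}$. For $s\in\fa^+$, these domains and their inverses lie in a single compact set $\mathcal B\subset U_w(\A)$. Thus, for measurable $E\subset U_w(\A)$,
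\begin{equation}\label{eq:sandwich}
\#(E\cap\Delta_s)\le e^{\la\rho-w\rho,s\ra}\vol(\mathcal BE),\qquad
e^{\la\rho-w\rho,s\ra}\vol(E)\le\#(\mathcal BE\cap\Delta_s).
\end{equation}
The next lemma is a coarse form of the Gindikin--Karpelevich formula. In it, $G(\A_f)$ is viewed as a subgroup of $G(\A)$.

\begin{lemma}\label{lm:GK}
Let $\mathbb B$ be either $\A$ or $\A_f$, and let $w\in W$. The image $\xi_w$ of the Haar measure of $U_w(\mathbb B)$ under $u\mapsto\eta(u\dot w)$ satisfies
\[
\xi_w\approx\sum_{n\in\N^{\Phi_w}}e^{\sum q_\beta n_\beta}\,\delta_{\sum n_\beta\beta^\vee}.
\]
\end{lemma}

\begin{proof}
The statement is insensitive to the choice of $\dot w$ and to bounded changes of $\eta$. It is trivial for $w=1$.

Suppose first that $w=w_\alpha$ with $\alpha\in\Pi$. Let $G_\alpha$ be the derived group of the Levi factor of $P_{\{\alpha\}}$, and take $\dot w\in G_\alpha(\Q)$. This group fixes $e_{\alpha'}$ for $\alpha'\ne\alpha$, so $\eta(u\dot w)$ stays at bounded distance from $\R\alpha^\vee$. For rational $u$ it is, up to a bounded error, the multiheight of a point in the open cell of the rank-one flag variety $G_\alpha/(G_\alpha\cap P_0)$. The anticanonical weight of that variety takes the value $2m_\alpha=q_\alpha$ on $\alpha^\vee$. By Proposition~\ref{pr:fixed}, the image of the counting measure of $U_w(\Q)$ is $\approx\sum_{n\in\N}e^{q_\alpha n}\delta_{n\alpha^\vee}$. The same is true of $U_w(\Q)\cap O$ for any non-empty open set $O\subset U_w(\R)$. Now apply \eqref{eq:sandwich} with $s=0$. In the case $\mathbb B=\A_f$, use sets of the form $O\times E_f$ with $O$ bounded.

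For the induction, choose a compact subgroup $\mathbf K$ with $G(\mathbb B)=\mathbf KP_0(\mathbb B)$. After a bounded change, $\eta$ is the Iwasawa projection, given by $\la\varpi_\alpha,\eta(kp)\ra=\log|\varpi_\alpha(p)|$. Let $w=w_\alpha w'$ be longer than $w'$. Then $\Phi_w=\Phi_{w'}\cup\{w'^{-1}\alpha\}$, and
\[
U_w\dot w=U_{w_\alpha}\dot w_\alpha\cdot U_{w'}\dot w'
\]
compatibly with Haar measures. For $\varphi\ge0$ on $\fa$, consider $J(g)=\int_{U_{w'}(\mathbb B)}\varphi(\eta(gu\dot w'))\,du$. This function is left $\mathbf K$-invariant. It is right $U_0(\mathbb B)$-invariant, since the integral may be taken over $U_0/(U_0\cap\dot w'U_0\dot w'^{-1})$. Evaluating it on $M_0(\mathbb B)$ by a change of variables, we find
\[
J(g)=e^{-\la\rho-w'\rho,h\ra}\int\varphi(h'+w'^{-1}h)\,d\xi_{w'}(h'),\qquad h=\eta(g).
\]
Integration over $g\in U_{w_\alpha}(\mathbb B)\dot w_\alpha$ gives
\[
e^{-\rho}\xi_w=(e^{-\rho}\xi_{w'})*(w'^{-1})_*(e^{-\rho}\xi_{w_\alpha}).
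\]
The last factor is $\approx\sum_ne^{m_\beta n}\delta_{n\beta^\vee}$ with $\beta=w'^{-1}\alpha$. By induction, $e^{-\rho}\xi_w\approx\sum_n e^{\sum m_\beta n_\beta}\delta_{\sum n_\beta\beta^\vee}$. It remains to multiply by $e^\rho$.
\end{proof}

For $w\in W^\theta$, let $N_w(s,\cD)$ be the number of points of $e^{-s}c\cX$ in $X_w^\circ(\R)\times\cD$.

\begin{proposition}\label{pr:cells}
Let $w\in W^\theta$. For $R$ large enough, the following hold uniformly in $s\in\fa^+$ and in the Borel set $\cD\subset\fa_\theta$.
\begin{enumerate}
\item $N_w(s,\cD)\le e^{\la\rho-w\rho,s\ra}N_w(0,\cD+\pi w^{-1}s+B_R)$.
\item $N_w(s,\cD)\ll S_w(s,\cD+B_R)$.
\item Let $\mathcal Z$ be a proper Zariski closed subset of $X^\circ_w$, defined over $\R$. There are $R'>0$ and a compact set $\mathcal C\subset X_w^\circ(\R)\setminus\mathcal Z$, independent of $s$ and $\cD$, such that $e^{-s}c\cX$ has $\gg S_w(s,\cD)$ points in $\mathcal C\times(\cD+B_{R'})$.
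\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:adelic}, the points of $e^{-s}c\cX$ over $X_w^\circ$ are the pairs
\[
\big(u_\infty\dot wP,\ \pi\eta(u\dot w)-\pi w^{-1}s\big),\qquad u\in\Delta_s .
\]
Apply the first inequality of \eqref{eq:sandwich} to $E=\{u:\pi\eta(u\dot w)\in\cD+\pi w^{-1}s\}$. Then (1) follows from the second inequality with $s=0$, and (2) follows from Lemma~\ref{lm:GK} for $\A$.

For (3), identify $X_w^\circ$ with $U_w$, and let $\mathcal B_\infty$ be the real projection of $\mathcal B$. We first find $u_0\in U_w(\R)$ with $\mathcal B_\infty u_0\cap\mathcal Z=\emptyset$. Let $\phi\ne0$ be a polynomial vanishing on $\mathcal Z$, and let $\iota_t$ be conjugation by $e^{ts_0}$, with $s_0$ interior to $\fa^+$. Write $\phi\circ\iota_t=\sum_je^{jt}\phi_j$, let $\phi_J$ be the top non-zero term, and choose $u_1$ with $\phi_J(u_1)\ne0$. As $t\to+\infty$, uniformly in $u\in\mathcal B_\infty$,
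\[
\phi(u\,\iota_t(u_1))=(\phi\circ\iota_t)(\iota_{-t}(u)\,u_1)\sim e^{Jt}\phi_J(u_1).
\]
So $u_0=\iota_t(u_1)$ works for large $t$. Choose a compact neighborhood $O$ of $u_0$ such that $\mathcal C=\mathcal B_\infty O$ still misses $\mathcal Z$. Apply the second inequality of \eqref{eq:sandwich} to
\[
O\times\{u\in U_w(\A_f):\pi\eta(u\dot w)\in\cD+\pi w^{-1}s+B_R\},
\]
and conclude by Lemma~\ref{lm:GK} for $\A_f$.
\end{proof}

Combining (1) with \eqref{eq:wX} and \eqref{eq:manin}, and using $\la\varrho_X,s^*\ra\ge0$, we get for all $s\in\fa^+$ and $T>0$
\begin{equation}\label{eq:tail}
N_{w_X}\big(s,\{h:\la\varrho_X,h\ra\le\log T\}\big)\ll T\log^{r-1}(2+T).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
We have $g_i\cX=b_ie^{-s_i}c\cX$, and we split this set according to the cells $b_iX_w^\circ$.

Assume (c). By Proposition~\ref{pr:open}, the open cell contributes $\kappa_X\mathrm m$ in the limit. If $bX_w$ misses $\mathcal U$, then $b_iX_w$ eventually misses any given compact subset of $\mathcal U(\R)$. The remaining cells are negligible by Proposition~\ref{pr:cells}(2). This proves (a), which implies (b).

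Assume (b). Suppose that $\la\varpi_\alpha,y_i-s_i^*\ra$ is bounded above along a subsequence, for some $\alpha\notin\theta$. By Lemma~\ref{lm:hole}, there is a non-empty open set $O$ such that $\Theta_{g_i}[y_i]$ vanishes on $b_iO\times B_1$ along this subsequence. This contradicts (b), as $b_i\to b$ and $\mathcal U(\R)$ is dense. So $\lfloor y_i-s_i^*\rfloor\to+\infty$, and Proposition~\ref{pr:open} applies.

A test function supported over $\mathcal U\cap bX^\circ$ eventually sees only the open cell. The multipliers in (b) therefore tend to $1/\kappa_X$, and the other cells contribute $o(1)$ on compact subsets of $\mathcal U(\R)\times\fa_\theta$. The rest of (c) follows from Proposition~\ref{pr:cells}(3) with $\mathcal Z=X_w^\circ\setminus b^{-1}\mathcal U$.
\end{proof}

\begin{lemma}\label{lm:gap}
Let $w\in W^\theta\setminus\{w_X\}$ and $n\in\R_+^{\Phi_w}$. If $y=\pi(\sum n_\beta\beta^\vee)$ satisfies $\lfloor y\rfloor>0$, then $\sum q_\beta n_\beta<\la\varrho_X,y\ra$.
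\end{lemma}

\begin{proof}
By Proposition~\ref{pr:fixed}, condition (a) holds for $g_i=1$, $y_i=iy$ and $\mathcal U=X$. Keeping in (c) only the term nearest to $in$, we get $e^{i\sum q_\beta n_\beta}=o(e^{i\la\varrho_X,y\ra})$.
\end{proof}

\section{Asymptotic behavior at an arbitrary point}

\subsection{The zooming flow}\label{ss:flow}

Let $Y\in\fa_\theta$ be defined by $\la\alpha,Y\ra=1$ for $\alpha\notin\theta$. Following \cite[\S3.3]{HS}, we realize the dilations as the adjoint action of $a_\sigma=e^{-\sigma Y}$. For $x\in X(\R)$ and $\sigma\ge0$, choose decompositions
\begin{equation}\label{eq:orbit}
g_\sigma:=a_\sigma k_x^{-1}=b_\sigma e^{-s_\sigma}c_\sigma\gamma_\sigma ,\qquad s_\sigma\in\fa^+,\ \gamma_\sigma\in\Gamma.
\end{equation}
Any choice with $b_\sigma$ bounded and $c_\sigma$ in a finite subset of $G(\Q)$ is allowed. The point $x$ has \emph{zero rate of escape} if $s_\sigma=o(\sigma)$.

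The vectors $(c_\sigma\gamma_\sigma)^{-1}e_\alpha$ are non-zero and lie in a fixed lattice. Their images under $g_\sigma$ have norm $\asymp e^{-\la\varpi_\alpha,s_\sigma\ra}$, while the least eigenvalue of $a_\sigma$ on $V_\alpha$ is $e^{-\sigma\la\varpi_\alpha,Y\ra}$. Hence
\begin{equation}\label{eq:speed}
0\le\la\varpi_\alpha,s_\sigma\ra\le\sigma\la\varpi_\alpha,Y\ra+O(1)\qquad(\alpha\in\Pi).
\end{equation}
With the choice \eqref{eq:siegel}, this is uniform in $x$.

Let $X^-=U^-P/P$. We use $(Z,h)\mapsto e^Z\cdot(P,h)$ as coordinates on $X^-(\R)\times\fa_\theta$. In these coordinates $\mathrm m=dZ\,d\nu(h)$, which fixes the Lebesgue measure on $\fu^-$. Since $k_x$ preserves the norms and $a_\sigma\cdot(P,h)=(P,h-\sigma Y)$, the point $g_\sigma\tilde v$ has coordinates
\begin{equation}\label{eq:coord}
\big(a_\sigma\cdot p_x(v),\ \bh(v)-\sigma Y+O(e^{-\sigma})\big)
\end{equation}
as long as the first coordinate is bounded. Theorem~\ref{th:crit} thus takes the following form. Its hypothesis on the decompositions can always be met along a subsequence.

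\begin{theorem}[Criterion for local equidistribution]\label{th:zoomcrit}
Let $X$ be any flag variety. Let $x_i\in X(\R)$, $u_i\in\fa_\theta$ and $\sigma_i\to+\infty$. Assume that $a_{\sigma_i}k_{x_i}^{-1}=b_ie^{-s_i}c\gamma_i$ as in \eqref{eq:siegel}, with $b_i\to b$, and put $y_i=u_i-\sigma_iY$. Some positive multiples of the measures
\[
\sum_v\delta_{(a_{\sigma_i}\cdot p_{x_i}(v),\ \bh(v)-u_i)}
\]
converge to $dZ\,d\nu$ if and only if condition {\rm(c)} of Theorem~\ref{th:crit} holds with $\mathcal U=X^-$. In that case the convergence holds after division by $\kappa_Xe^{\la\varrho_X,y_i\ra}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:multi}]
Put $y=u-\tau Y$ and $\sigma=\tau t$. It suffices to consider sequences of times along which $b_\sigma\to b$ and $c_\sigma$ is constant.

Suppose that $\lfloor y\rfloor>0$ and $s_\sigma=o(t)$. Then $\lfloor ty-s_\sigma^*\rfloor\to+\infty$. Let $w\ne w_X$. The vectors $\pi\beta^\vee$, $\beta\in\Phi_w$, are non-zero elements of $C^\vee_{\rm eff}$, so the map $n\mapsto\pi(\sum n_\beta\beta^\vee)$ is proper on $\R_+^{\Phi_w}$. By Lemma~\ref{lm:gap} and compactness, there is $\epsilon>0$ such that $\sum q_\beta n_\beta\le\la\varrho_X,y\ra-\epsilon$ whenever $\pi(\sum n_\beta\beta^\vee)\in y+B_\epsilon$. Therefore
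\[
S_w(s_\sigma,ty+B_R)\le e^{t\la\varrho_X,y\ra-\epsilon t+o(t)}.
\]
Theorem~\ref{th:zoomcrit} gives the asymptotic formula, since $\nu(\partial\cD_0)=0$.

Suppose now that $\la\varpi_\alpha,y\ra\le0$ for some $\alpha\notin\theta$, and let $x$ be arbitrary. Every counted point $(v,h)$ of $e^{-s_\sigma}c_\sigma\cX$ with $b_\sigma v$ in a given compact subset of $X^-(\R)$ has $h=ty+O(1)$. Since $\la\varpi_\alpha,s_\sigma^*\ra\ge0$, the quantity $\la\varpi_\alpha,h-s_\sigma^*\ra$ is bounded above on these points.

To apply Lemma~\ref{lm:hole}, we need its open set to meet a compact part of $b^{-1}X^-$ chosen in advance. We arrange this by an application of Proposition~\ref{pr:cells}'s dilation argument, in the following form. Let $\phi$ be as in the proof of Lemma~\ref{lm:hole}. A point of $g_\sigma\cX$ with coordinates $(Z,h')$ gives the vector
\[
\pm e^{\la\varpi_\alpha,h'\ra}\,e^{s_\sigma}b_\sigma^{-1}e^Ze_\alpha/\|e_\alpha\|\in c_\sigma\Lambda_\alpha .
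\]
So the polynomial $\phi_\sigma(Z)=\phi(b_\sigma^{-1}e^Ze_\alpha)$ satisfies $\phi_\sigma(Z)=0$ or $|\phi_\sigma(Z)|\gg e^{-\la\varpi_\alpha,h'-s^*_\sigma\ra}$. By \eqref{eq:coord}, there is $\epsilon>0$ such that, on any compact subset of $\fu^-$ and for large $t$, the counted points avoid the set $\{0<|\phi_\sigma|<\epsilon\}$. This excludes equidistribution if the limit polynomial takes small values.

To cover all cases, we use every coordinate of the vector above. After passing to a subsequence, either $\la\varpi_\alpha,ty-s_\sigma^*\ra\to-\infty$, or $\la\varpi_\alpha,y\ra=0$ and $\la\varpi_\alpha,s^*_\sigma\ra$ is bounded. In the first case $\epsilon$ can be taken arbitrarily large, and a small ball on which $\lim\phi_\sigma\neq0$ is eventually empty. In the second case the component of $s_\sigma$ in the $\Q$-simple factor acting on $V_\alpha$ is bounded. The vectors $e^{s_\sigma}b_\sigma^{-1}e^Ze_\alpha$, for counted points $Z$ in the unit ball, then span a bounded number of lines. These points thus lie in a bounded number of fibers of the non-constant polynomial map $Z\mapsto e^Ze_\alpha$. Along a further subsequence, they avoid a fixed small ball. In both cases the measures do not equidistribute.
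\end{proof}

\subsection{The critical zoom factor}\label{ss:crit}

From now on $\mathrm H=e^{\la\chi,\bh\ra}$, where $\chi$ is a rational weight with $\varrho_X=q_X\chi$ for some $q_X>0$. This covers the heights of \cite{HS} in rank one, and the anticanonical height in any rank. We have $\beta_X=1/\la\chi,Y\ra$. Put
\[
\sigma=\tau t,\qquad \zeta=\frac1\tau-\frac1{\beta_X},\qquad T=e^{t(1-\tau/\beta_X)}=e^{\zeta\sigma}.
\]
By \eqref{eq:coord}, on compact sets $\mu_{x,\tau,t}$ counts the points $(Z,h)$ of $g_\sigma\cX$ with $\la\chi,h\ra\le\log T+O(e^{-\sigma})$.

\begin{lemma}\label{lm:excess}
Assume $\zeta>0$. If $\mu_{x,\tau,t}(f)/(T^{q_X}\log^{r-1}T)$ is unbounded as $t\to+\infty$ for some $f\in C_c(\fu^-)$, then the zooming measures do not equidistribute.
\end{lemma}

\begin{proof}
Choose a sequence along which the ratio tends to infinity, $b_\sigma\to b$ and $c_\sigma$ is constant. Take a non-zero $f_1\ge0$ supported in $X^-\cap bX^\circ$. By \eqref{eq:tail}, $\mu_{x,\tau,t}(f_1)\ll T^{q_X}\log^{r-1}T$ along this sequence. No normalization can suit both $f$ and $f_1$.
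\end{proof}

Until \S\ref{ss:anti} we assume $r=1$, so that $G$ is $\Q$-simple. For $w\in W^\theta\setminus\{1,w_X\}$, put
\begin{equation}\label{eq:ell}
q_w=\max_{\beta\in\Phi_w}\frac{q_\beta}{\la\chi,\beta^\vee\ra},\qquad
\ell_w=\frac{\rho-w\rho+q_w\,w\chi}{q_X-q_w}=-w\chi+\frac{\varsigma_w}{q_X-q_w}.
\end{equation}
Lemma~\ref{lm:gap} shows that $0<q_w<q_X$. We also put $\ell_1=0$ and $\ell_{w_X}=-w_0\chi$. The form $\ell_{w_X}(s)=\la\chi,s^*\ra$ is positive on $\fa^+\setminus\{0\}$.

Let $w\ne1,w_X$ and $A=\log T+\la w\chi,s\ra$. The sum $S_w(s,\{\chi\le\log T\})$ runs over the $n$ with $\sum n_\beta\la\chi,\beta^\vee\ra\le A$. It is empty if $A<0$. If $A\ge0$, its largest term is $\asymp e^{\la\rho-w\rho,s\ra+q_wA}$, so
\begin{equation}\label{eq:Sone}
1\ll\frac{S_w(s,\{\chi\le\log T\})}{T^{q_X}\,(e^{\ell_w(s)}/T)^{q_X-q_w}}\ll(1+A)^{\#\Phi_w}.
\end{equation}

\begin{definition}
The set $\Sigma(x)\subset W^\theta\times\fa^+$ consists of the pairs $(w,s)$ such that, along some sequence $\sigma\to+\infty$,
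\[
s_\sigma/\sigma\to s,\qquad b_\sigma\to b,\qquad bX_w\cap X^-\ne\emptyset .
\]
The number $\tau(x)$ is defined by \eqref{eq:tau}.
\end{definition}

Note that $b_\sigma X_w$ is the image under $g_\sigma$ of the rational Schubert variety $(c_\sigma\gamma_\sigma)^{-1}X_w$. This explains the description given in the introduction. By \eqref{eq:speed}, $\Sigma(x)$ is bounded. It contains $(w_X,s)$ for every limit point $s$ of $s_\sigma/\sigma$. Theorem~\ref{th:main}(1) will show that $\tau(x)$ does not depend on the choices in \eqref{eq:orbit}.

\begin{proof}[Proof of Theorem~\ref{th:main}, parts (1) and (2)]
Part (2) follows from the positivity of $\ell_{w_X}$.

Let $\tau<\tau(x)$, so that $\zeta>\sup_{\Sigma(x)}\ell_w(s)\ge0$. It suffices to prove \eqref{eq:main} along sequences for which $s_\sigma/\sigma\to s$, $b_\sigma\to b$ and $c_\sigma$ is constant. Since $\zeta>\la\chi,s^*\ra$, Proposition~\ref{pr:open} applies to the $y\in\fa_\theta$ with $\la\chi,y\ra=\log T$. By \eqref{eq:tail}, the points of the open cell with $\la\chi,h\ra\le\log T-R$ number $O(e^{-q_XR}T^{q_X})$. The open cell therefore contributes
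\[
\Big(c_X\int f+o(1)\Big)T^{q_X},\qquad c_X=\kappa_X\,\nu(\{\chi\le0\}).
\]
Here $T^{q_X}=e^{td_X(\beta_X-\tau)}$ with $d_X=\la\varrho_X,Y\ra$. The cell $w=1$ is a single point. A cell with $bX_w\cap X^-=\emptyset$ eventually contributes nothing. For any other cell, $(w,s)\in\Sigma(x)$, so $\ell_w(s)<\zeta$. Its contribution is $o(T^{q_X})$ by Proposition~\ref{pr:cells}(2) and \eqref{eq:Sone}.

Now let $\tau>\tau(x)$. Choose $(w,s)\in\Sigma(x)$ with $\ell_w(s)>\zeta$, and a corresponding sequence with $c_\sigma$ constant.

Suppose first that $\zeta<\ell_{w_X}(s)$. Then $\log T-\la\chi,s_\sigma^*\ra\to-\infty$. By Proposition~\ref{pr:cells}(1) and \eqref{eq:wX}, the open cell eventually has no point with $\la\chi,h\ra\le\log T+O(1)$. So $\mu_{x,\tau,t}(f)$ eventually vanishes along the sequence for $f$ supported in $X^-\cap bX^\circ$, and equidistribution fails.

Suppose next that $\zeta\ge\ell_{w_X}(s)$. Then $w\ne1,w_X$, and $s\neq0$, so $\zeta>0$. We claim that $\zeta+\la w\chi,s\ra>0$. Since $\ell_{w_X}(s)=-\min_{w'\in W}\la w'\chi,s\ra$, the claim can only fail if $\la w\chi,s\ra$ equals both this minimum and $-\zeta$. In that case, for every root $\beta$ of $U$,
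\[
0\le\la ww_\beta\chi-w\chi,s\ra=-\la\chi,\beta^\vee\ra\la w\beta,s\ra .
\]
By \eqref{eq:normal} this forces $\varsigma_w(s)=0$. Hence $\ell_w(s)=\zeta$, a contradiction.

The claim shows that \eqref{eq:Sone} applies along our sequence, even after dividing $T$ by a constant. Use Proposition~\ref{pr:cells}(3) with $\mathcal Z=X_w^\circ\setminus b^{-1}X^-$. It gives a compact subset of $\fu^-$ whose $\mu_{x,\tau,t}$-measure is at least
\[
T^{q_X}\exp\big((q_X-q_w)(\ell_w(s)-\zeta)\sigma+o(\sigma)\big).
\]
We conclude by Lemma~\ref{lm:excess}.
\end{proof}

\subsection{Uniform local distribution}

We now prove Theorem~\ref{th:main}(3), with
\begin{equation}\label{eq:tauX}
\frac1{\tau_X}=\frac1{\beta_X}+\max_{w\in W^\theta}\ell_w(Y).
\end{equation}
The main point is that only dominant forms $\ell_w$ matter. A simple root $\alpha$ is called a \emph{descent} of $w$ if $w^{-1}\alpha<0$.

\begin{lemma}\label{lm:dihedral}
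Let $\lambda\in\fa^*$ and $w\in W$. Assume that $\la\lambda,\alpha^\vee\ra\ge-m_\alpha$ for all $\alpha\in\Pi$, and that $\la\lambda,\beta^\vee\ra\ge m_\beta$ for all $\beta\in\Phi_w$. Then $\la w\lambda,\alpha^\vee\ra\ge-m_\alpha$ for every $\alpha\in\Pi$ that is not a descent of $w$.
\end{lemma}

\begin{proof}
We argue by induction on the length of $w$, the case $w=1$ being clear. Let $\alpha'$ be a descent of $w$. Write $w=w_1w_2$, where $1\ne w_1\in\la w_\alpha,w_{\alpha'}\ra$ and neither $\alpha$ nor $\alpha'$ is a descent of $w_2$. Then $\Phi_w=\Phi_{w_2}\sqcup w_2^{-1}\Phi_{w_1}$.

List the indivisible positive roots in the plane of $\alpha,\alpha'$ in angular order as $\beta_1,\dots,\beta_N$, where $N\in\{2,3,4,6\}$. We can do so in such a way that $\Phi_{w_1}=\{\beta_1,\dots,\beta_k\}$ and $w_1^{-1}\alpha=\beta_{k+1}$, with $1\le k<N$. Put $z_j=\la w_2\lambda,\beta_j^\vee\ra$. By hypothesis $z_j\ge m_{\beta_j}$ for $j\le k$, and by induction $z_N\ge-m_{\beta_N}$. We must show that $z_{k+1}\ge-m_{\beta_{k+1}}$, and we may assume $k+1<N$.

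If $k=1$, then $\beta_2=w_{\beta_1}\beta_N$. So $z_2\ge z_N$ and $m_{\beta_2}=m_{\beta_N}$, as required.

Otherwise $(N,k)$ is one of $(4,2)$, $(6,2)$, $(6,3)$, $(6,4)$. Let $j$ be the largest even integer not exceeding $k$, and let $j'=(j+N)/2$. In each case $j'\ge k+1$. The roots $\beta_j$ and $\beta_N$ are conjugate, so $z_j+z_N\ge0$, and $\beta_j^\vee+\beta_N^\vee$ is a positive multiple of $\beta_{j'}^\vee$. Thus $z_{j'}\ge0$. Since $\beta_{k+1}^\vee$ lies in the cone spanned by $\beta_k^\vee$ and $\beta_{j'}^\vee$, we get $z_{k+1}\ge0$.
\end{proof}

\begin{lemma}\label{lm:dominant}
For each $w\in W^\theta\setminus\{1,w_X\}$ there is $w'$ in the same set, with exactly one descent, such that $\ell_{w'}$ is dominant and $\ell_w\le\ell_{w'}$ on $\fa^+$.
\end{lemma}

\begin{proof}
Put $\lambda=q_w\chi-\rho$, so that $(q_X-q_w)\ell_w=\rho+w\lambda$. The hypotheses of Lemma~\ref{lm:dihedral} hold. Moreover, $\la\lambda,\beta^\vee\ra=m_\beta$ exactly for those $\beta\in\Phi_w$ that attain the maximum defining $q_w$.

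Let $\alpha$ be a descent and $\beta=-w^{-1}\alpha$. Then $\Phi_{w_\alpha w}=\Phi_w\setminus\{\beta\}$. If some other root attains the maximum, then $q_{w_\alpha w}=q_w$. As $w_\alpha w\lambda=w\lambda+\la\lambda,\beta^\vee\ra\alpha$, we have $\ell_{w_\alpha w}\ge\ell_w$ on $\fa^+$, and we replace $w$ by the shorter element $w_\alpha w$.

When this process stops, for each descent $\alpha$ the root $-w^{-1}\alpha$ is the only one attaining the maximum. So there is just one descent, and for it $\la\rho+w\lambda,\alpha^\vee\ra=m_\alpha-m_\alpha=0$. On the other simple coroots, $\rho+w\lambda$ is non-negative by Lemma~\ref{lm:dihedral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
Define $\tau_X$ by \eqref{eq:tauX}. By \eqref{eq:speed}, any limit point $s$ of $s_\sigma/\sigma$ satisfies $\ell(s)\le\ell(Y)$ for every dominant form $\ell$. This remains true if $x$ varies with $\sigma$. Since $\ell_{w_X}$ is dominant, Lemma~\ref{lm:dominant} gives $\max_w\ell_w(s)\le\max_w\ell_w(Y)$. Hence $\tau(x)\ge\tau_X$. For $\tau<\tau_X$, the proof of part (1) applies unchanged to any sequence of centers, which gives the uniformity.

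If $x$ is rational, write $k_x^{-1}=pc$ with $p\in P(\R)$ and $c\in G(\Q)$. Then $g_\sigma=(a_\sigma pa_\sigma^{-1})e^{-\sigma Y}c$, and the first factor is bounded in $P(\R)$. Every $X_w$ contains the base point, so $\Sigma(x)=W^\theta\times\{Y\}$ for this decomposition. Thus $\tau(x)=\tau_X$.
\end{proof}

\subsection{Algebraic points}

We use the parametric subspace theorem in the form of Breuillard and de Saxcé \cite[Theorem~3]{BdS}. Consider the orbit of a lattice with real algebraic entries under a diagonal flow. The theorem says that each successive minimum is $e^{\Lambda\sigma+o(\sigma)}$ for some rate $\Lambda$. It also says that if the $k$-th rate is smaller than the next one, then the first $k$ minima are eventually attained in a fixed rational subspace of dimension $k$. The first assertion below is a consequence of the kind obtained in \cite[Chapter~5]{dS}.

\begin{proposition}\label{pr:alg}
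Let $x\in X(\R)$ be algebraic. Then $s_\sigma/\sigma$ has a limit $s_\infty$. If $I=\{\alpha\in\Pi:\la\alpha,s_\infty\ra=0\}$, there is $c\in G(\Q)$ with $c_\sigma\gamma_\sigma\in P_I(\Q)c$ for all large $\sigma$. With this notation,
\begin{equation}\label{eq:alg}
\frac1{\tau(x)}=\frac1{\beta_X}+\max\big\{\ell_w(s_\infty):\ X_w\text{ is $P_I$-stable and }cx\in X_w\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Write $k_x^{-1}=pg$ with $p\in P(\R)$ and $g$ algebraic. Since $a_\sigma pa_\sigma^{-1}$ is bounded, the subspace theorem applies to $g_\sigma\Lambda_\alpha$. The form $\varpi_\alpha-\alpha$ is a weight of $V_\alpha$, and it dominates all weights other than $\varpi_\alpha$. So the first two minima of $g_\sigma\Lambda_\alpha$ are $\asymp e^{-\la\varpi_\alpha,s_\sigma\ra}$ and $\asymp e^{-\la\varpi_\alpha-\alpha,s_\sigma\ra}$. Hence $s_\infty$ exists, and for $\alpha\notin I$ the line through $(c_\sigma\gamma_\sigma)^{-1}e_\alpha$ is eventually constant. This gives $c$.

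If $X_w$ is $P_I$-stable, then $b_\sigma X_w=a_\sigma k_x^{-1}c^{-1}X_w$ for large $\sigma$. This set contains the base point if $cx\in X_w$. Otherwise it leaves every compact subset of $X^-(\R)$. So for such $w$, the pair $(w,s_\infty)$ lies in $\Sigma(x)$ if and only if $cx\in X_w$.

Let $(w,s_\infty)\in\Sigma(x)$ with $X_w$ not $P_I$-stable. We may ignore $w=1$, since $\ell_1\le\ell_{w_X}$ on $\fa^+$. There is $\alpha\in I$ such that $w'=w_\alpha w$ lies in $W^\theta$ and is longer than $w$. Then $X_w\subset X_{w'}$, so $(w',s_\infty)\in\Sigma(x)$. As $w_\alpha$ fixes $s_\infty$, we have $\la w\chi,s_\infty\ra=\la w'\chi,s_\infty\ra$ and $\varsigma_w(s_\infty)=\varsigma_{w'}(s_\infty)\ge0$. The latter number is zero if $w'=w_X$. Otherwise $q_w\le q_{w'}$, because $\Phi_w\subset\Phi_{w'}$. In both cases \eqref{eq:ell} gives $\ell_w(s_\infty)\le\ell_{w'}(s_\infty)$. After finitely many such steps we reach a $P_I$-stable Schubert variety.
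\end{proof}

For $\alpha\notin I$, the number $\la\varpi_\alpha,s_\infty\ra$ is the rate of decay of $\|a_\sigma k_x^{-1}c^{-1}e_\alpha\|$. It is therefore an eigenvalue of $Y$ on $V_\alpha$. These numbers determine $s_\infty\in\fa_I$, which thus lies in a finite set of rational vectors. This proves Theorem~\ref{th:main}(4).

\subsection{Grassmannians}

\begin{proof}[Proof of Theorem~\ref{th:grass}]
Take $G=\mathrm{SL}_d$ and $m=d-l$. Let $F_j=\R^j\subset\R^d$ be the standard flag, and let $\varpi_j$ be the sum of the first $j$ diagonal entries, so that $\varpi_0=\varpi_d=0$. Then $\chi=\varpi_l$, $q_X=d$ and $1/\beta_X=lm/d$. The flow $a_\sigma$ acts by $e^{-\sigma m/d}$ on $F_l$ and by $e^{\sigma l/d}$ on $F_l^\perp$.

The elements of $W^\theta$ with one descent correspond to the varieties
\[
X_w=\{v:F_j\subset v\subset F_k\},\qquad 0\le j<l<k\le d,
\]
and $(j,k)=(0,d)$ gives $w_X$. The set $\Phi_w$ consists of the roots $\beta=\varepsilon_i-\varepsilon_{i'}$ with $j<i\le l<i'\le k$, for which $q_\beta=1+i'-i$. For $(j,k)\ne(0,d)$ we find
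\[
q_w=k-j,\qquad \ell_w=\frac{(k-l)\varpi_j+(l-j)\varpi_k}{j+(d-k)} .
\]
On $\fa^+$ one has $\varpi_j\le j\varpi_1$ and $\varpi_k\le(d-k)\varpi_{d-1}$. So $\ell_w$ is at most the average of $m\varpi_1$ and $l\varpi_{d-1}$ with weights $j$ and $d-k$. Also $\ell_{w_X}=\varpi_m\le l\varpi_{d-1}$.

Let $\lambda_1(\sigma)\asymp e^{-\la\varpi_1,s_\sigma\ra}$ be the first minimum of $g_\sigma\Z^d$, and put $\delta(x)=\limsup\la\varpi_1,s_\sigma\ra/\sigma$. Since
\[
\|g_\sigma\mathbf p\|\asymp\max\big(e^{-\sigma m/d}\|\mathbf p\|,\ e^{\sigma l/d}\,\mathrm{dist}(\mathbf p,x)\big),
\]
the usual Dani correspondence gives $\delta(x)=\frac md-\frac1{1+\omega(x)}$. Up to an isometry, the dual lattice is the one attached to $x^\perp$. Therefore $\limsup\la\varpi_{d-1},s_\sigma\ra/\sigma=\delta(x^\perp)=\frac ld-\frac1{1+\omega(x^\perp)}$.

If $l=1$, then $j=0$. By Lemma~\ref{lm:dominant}, every $\ell_w$ is then at most $\varpi_{d-1}=\ell_{w_X}$. So $1/\tau(x)=m/d+\delta(x^\perp)$, as claimed.

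Now let $l,m\ge2$. By Lemma~\ref{lm:dominant},
\[
\frac1{\tau(x)}\le\frac{lm}d+\max\big(m\,\delta(x),\,l\,\delta(x^\perp)\big)
=\max\Big(\frac{m}{1+1/\omega(x)},\ \frac{l}{1+1/\omega(x^\perp)}\Big).
\]
The map $v\mapsto v^\perp$ preserves heights and is linear in the charts, so $\tau(x)=\tau(x^\perp)$. It therefore suffices to prove that $1/\tau(x)\ge lm/d+m\delta$ whenever $0<\delta<\delta(x)$.

Choose \eqref{eq:orbit} so that $b_\sigma F_1$ is spanned by a shortest vector of $g_\sigma\Z^d$, as in Siegel reduction. The Lipschitz function $-\log\lambda_1(\sigma)-\delta\sigma$ is unbounded above. So there are arbitrarily large $\sigma$ at which it is positive and has positive derivative. At such a time every shortest vector is being shortened by the flow. Its projection to $F_l$ is then at least a fixed fraction of its length.

Pass to a limit $(b,s)$ along these times. Then $\la\varpi_1,s\ra\ge\delta$ and $bF_1\not\subset F_l^\perp$. For $(j,k)=(1,d)$, the variety $bX_w=\{v\supset bF_1\}$ thus contains a subspace transverse to $F_l^\perp$, that is, a point of $X^-$. Hence $(w,s)\in\Sigma(x)$, and $\ell_w(s)=m\la\varpi_1,s\ra\ge m\delta$.

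The value of $\tau_X$ follows, since $\omega(x)=\omega(x^\perp)=+\infty$ for rational $x$.
\end{proof}

\subsection{The anticanonical height in higher rank}\label{ss:anti}

\begin{proof}[Proof of Theorem~\ref{th:anti}]
Here $r\ge2$ and $\chi=\varrho_X$. We may take $\Gamma$ to be a product of irreducible lattices. We may also work modulo the center, which acts trivially on $\tilde X$. The element $Y$ is non-zero in every simple factor, so $a_\sigma$ is exponentially mixing on $G(\R)/\Gamma$ \cite[\S3]{KM}. That is, for some $\epsilon>0$ and some $L^2$-Sobolev norm $\mathcal S$,
\begin{equation}\label{eq:mixing}
\Big|\int(\varphi\circ a_\sigma)\,\varphi'-\int\varphi\int\varphi'\Big|\ll e^{-\epsilon|\sigma|}\,\mathcal S(\varphi)\,\mathcal S(\varphi')
\end{equation}
for smooth compactly supported functions $\varphi,\varphi'$.

\medskip
(1) We first prove the formula as $t\to+\infty$ with $g_\sigma\Gamma$ in a fixed compact set. Let $F_0\in C_c(\fu^-\times\R)$. Let $h\mapsto h'$ be the projection of $\fa_\theta$ onto $\ker\varrho_X$ along $Y$, and let $\psi\in C_c(\ker\varrho_X)$ have integral one. With $F(Z,h)=F_0(Z,\la\varrho_X,h\ra)\psi(h')$, we have
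\[
\frac1T\sum_{(Z,h)\in g_\sigma\cX}F_0\big(Z,\la\varrho_X,h\ra-\log T\big)=\int_{\la\varrho_X,y\ra=\log T}\Theta_{g_\sigma}[y](F)\,dy .
\]
Rescale $y$ by $\log T$. By Proposition~\ref{pr:fixed} and dominated convergence, the right-hand side is
\[
\Big(c_X\int F_0(Z,z)\,e^z\,dZ\,dz+o(1)\Big)(\log T)^{r-1}
\]
for a constant $c_X>0$. By \eqref{eq:manin}, this extends to $F_0=f\otimes1_{(-\infty,0]}$, which gives the required formula.

By Birkhoff's theorem, almost every orbit spends an arbitrarily large proportion of its time in a suitable compact set. This property is unchanged under left translation by $p\in P(\R)$, since $a_\sigma pa_\sigma^{-1}$ is bounded. So it holds for $k_x^{-1}\Gamma$ for almost every $x$. A diagonal argument over a countable family of test functions gives a set of times of density one.

\medskip
(2) Fix $\alpha\notin\theta$ and put $Q=P_{\Pi\setminus\{\alpha\}}$. For integers $n\ge3$, let $z_n\in\fa^+\cap\fa_{\Pi\setminus\{\alpha\}}$ be defined by
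\[
e^{\la\varrho_X,z_n\ra}=e^{\la2\rho,z_n\ra}=n\log n .
\]
Let $\cO$ be a small symmetric neighborhood of the identity, such that $\cO^4P$ is relatively compact in $X^-(\R)$. Let $E_n=\cO e^{-z_n}\Gamma$. The set $e^{z_n}\cO e^{-z_n}$ contains the product of a small subset of $U_0^-(\R)$ of volume $\asymp e^{-\la2\rho,z_n\ra}$ with a fixed small neighborhood of the identity in $P_0(\R)$. This product injects into $G(\R)/\Gamma$. Hence $\vol(E_n)\gg1/(n\log n)$, and $\sum\vol(E_n)=\infty$.

We now use the Borel--Cantelli argument of Kleinbock and Margulis \cite{KM}. Let $\varphi_n$ be the convolution of $1_{E_n}$ with a fixed smooth probability density supported in $\cO$. Then $\int\varphi_n=\vol(E_n)$ and $\mathcal S(\varphi_n)\ll\vol(E_n)^{1/2}$. By \eqref{eq:mixing}, the variance of $\sum_{n\le N}\varphi_n\circ a_n$ is at most a constant times its mean. By Chebyshev's inequality, the series diverges almost everywhere. So for almost every $g$ we have $a_ng\in\cO^2e^{-z_n}\Gamma$ infinitely often. By Fubini's theorem, for almost every $x$ this holds for $g=pk_x^{-1}$ with $p\in P(\R)$ arbitrarily close to the identity. For such $x$,
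\[
g_n\in\cO^3e^{-z_n}\Gamma\qquad\text{for infinitely many }n.
\]

The subvariety $Q/P\subset X$ is a flag variety of rank $r-1\ge1$. It is a fiber of $X\to G/Q$, so $\mathrm H$ restricts to an anticanonical height on it. Since $e^{z_n}$ centralizes the Levi factor of $Q$, we have $e^{-z_n}\tilde v=(v,\bh(v)-z_n)$ for $v\in(Q/P)(\Q)$.

Let $\tau\in(0,\beta_X)$ and $t=n/\tau$ with $n$ as above, so that $\log T\asymp n$. Take $f\ge0$ equal to one on $\cO^4P$. For a small constant $\epsilon'>0$, each rational point $v$ of $Q/P$ that lies in $\cO P$ and has $\mathrm H(v)\le\epsilon'Tn\log n$ gives a point of $g_n\cX$ counted by $\mu_{x,\tau,t}(f)$. The lower bound stated after \eqref{eq:manin}, applied to $Q/P$, yields
\[
\mu_{x,\tau,t}(f)\gg Tn\log n\,(\log T)^{r-2}\asymp T(\log T)^{r-1}\log n .
\]
Lemma~\ref{lm:excess} finishes the proof.
\end{proof}

\section{Final remarks and open problems}

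\subsection*{The critical value and error terms}
Theorem~\ref{th:main} makes no claim for $\tau=\tau(x)$. For heights restricted to bounded logarithmic windows, Theorem~\ref{th:zoomcrit} decides this case too, in terms of $s_\sigma$ itself rather than its linear growth. Our proofs use subsequences and give no error term.

\subsection*{Algebraic points and the anticanonical height}
The failure in Theorem~\ref{th:anti}(2) comes from cusp excursions of depth about $\log\sigma$. At a generic algebraic point, the subspace theorem only bounds the depth by $o(\sigma)$. We do not know whether the anticanonical zooming measures equidistribute at such points, even on $\mathbb P^1\times\mathbb P^1$.

\subsection*{Riemannian rescaling}
When $\fu^-$ is not abelian we have used graded dilations, as in \cite{HS}. Homotheties are then not induced by a subgroup of $G$. Our method does not determine the critical zoom factor of an arbitrary point for that rescaling.

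\end{document}
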